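\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pol}{\mathrm{Pol}}
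\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Hard Lefschetz actions of all orders]{Hard Lefschetz actions of all orders in Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Li extended the hard Lefschetz action and the K\"ahler identities, on the level of symbols, to manifolds defined over an associative normed algebra. We determine when the whole superalgebra of parallel symbols, of all orders, acts on differential forms by operators, with no error terms. This happens if and only if the restricted holonomy group is a product of groups $SO(m)$, $U(n)$, $SU(n)$, $Sp(n)$, $G_2$ and $Spin(7)$.

For quaternionic-K\"ahler manifolds we obtain an exact action of an explicit deformation, which depends only on the scalar curvature. As a consequence, on every Riemannian manifold each parallel symbol is the principal symbol of an operator commuting with the Hodge Laplacian.
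\end{abstract}

\maketitle

\section{Introduction}

On a K\"ahler manifold $M$, the Lefschetz operators, the Dolbeault operators, their adjoints and the Laplacian $\Delta$ span a Lie superalgebra of operators on $\Omega^\bullet(M)$. Its relations are the K\"ahler identities, from which Hodge theory produces the hard Lefschetz theorem. The hyperk\"ahler analogue is due to Verbitsky \cite{V1} and to Figueroa-O'Farrill, K\"ohl and Spence \cite{FKS}. One part of this picture is valid for any holonomy group: Chern \cite{Ch} showed that parallel endomorphisms of the bundle of forms commute with $\Delta$.

Following \cite{Le}, call $M$ a $\K$-manifold, for $\K=\R,\C,\HH,\OO$, if its holonomy group lies in $O(n)$, $U(n)$, $Sp(n)Sp(1)$, $Spin(7)$ respectively. Leung and Li \cite{LL} introduced the Lie superalgebra
$$\fsu_\K(1,1)_{sup}=\fsu_\K(1,1)\oplus\K^{1,1}\oplus\R$$
and a bundle $E^{\fsu}$ with this fiber, whose sections give operators of order zero, one and two on forms. Their main theorem states that, for \emph{associative} $\K$, the \emph{symbols} of these operators obey the relations of the Lie superalgebra. For constant sections and holonomy inside $SO(n)$, $U(n)$ or $Sp(n)$, the operators themselves do. This leaves two questions. (1) Is there an action by operators for the remaining holonomy groups, in particular in the octonionic and quaternionic-K\"ahler cases? (2) Which relations between parallel symbols, of any order, hold between operators?

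Much is known in orders one and two. The second order identities were tabulated by Bryant and Harvey \cite{Br} for $G_2$, and recently by Dwivedi and Singhal \cite{DS} for $Spin(7)$. Verbitsky \cite{V2} attached identities of K\"ahler type to any parallel form. Weitzenb\"ock formulas were determined by Semmelmann and Weingart \cite{SW2} and, in the quaternionic-K\"ahler case, by Homma \cite{Ho}. The commutator of $\Delta$ with first order parallel operators was computed in \cite{SW3}. Here we answer both questions in all orders and for every holonomy group.

Let $\cS=\ext^\bullet T^*\otimes\C$, and let $\cA^k(M)$ be the space of parallel sections of $\Sym^kT\otimes\End(\cS)$. Under multiplication of symbols, $\cA(M)=\bigoplus_k\cA^k(M)$ is an associative superalgebra. It contains the symbols which \cite{LL} assigns to parallel sections of $E^{\fsu}$. By a \emph{lift} we mean a linear map
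$$\Psi:\cA(M)\longrightarrow\Diff(\cS,\cS)$$
which sends each $a\in\cA^k(M)$ to an operator of order at most $k$ with $k$-symbol $a$, and sends the symbols of $d$ and $d^*$ to $d$ and $d^*$. Recall that the restricted holonomy group is a product $G_1\times\cdots\times G_r$, acting on a tangent space $V_0\oplus V_1\oplus\cdots\oplus V_r$, where $G_i$ is irreducible on $V_i$ and trivial on the other summands.

\begin{thm}\label{main}
Let $M$ be a connected Riemannian manifold.
\begin{enumerate}
\item There is a lift whose image is closed under composition and commutes with $\Delta$.
\item There is a lift which is a homomorphism of algebras if and only if each $G_i$ is one of
\begin{equation}\label{list}
SO(m),\quad U(n),\quad SU(n),\quad Sp(n),\quad G_2,\quad Spin(7)
\end{equation}
in its standard holonomy representation.
\end{enumerate}
\end{thm}

We refer to the homomorphism in (2) as the \emph{full hard Lefschetz action}. It says that every identity between holonomy-invariant constant coefficient operators on Euclidean space holds on $M$ with no curvature correction. Neither compactness nor completeness is assumed. For $SO(m)$, $U(n)$ and $Sp(n)$ the existence is close to the classical identities combined with Howe duality \cite{Howe}. The substance lies in the other groups and in the converse.

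In particular all $\OO$-manifolds carry an exact action. It is necessary here to pass from $\fsu_\OO(1,1)_{sup}$ to $\cA(M)$. We show that the theorem of Leung and Li has no literal extension to $\K=\OO$, whatever operators are chosen (Proposition \ref{nogo}). On the other hand, the $\mathrm{Aut}(\OO)$-invariant part of the enveloping algebra of $\fsu_\OO(1,1)_{sup}$ does act on each positive eigenspace of $\Delta$ (Corollary \ref{eigen}).

The only group of Berger's list which is missing from (\ref{list}) is $Sp(n)Sp(1)$. For this group we compute the terms which the symbol homomorphism of \cite{LL} discards. They are the scalar curvature times a universal quadratic expression (Proposition \ref{rel}). This leads to the following result.

\begin{thm}\label{qk}
Let $M$ be a connected quaternionic-K\"ahler manifold of dimension $4n\geq8$. Let $M_\kappa$ be the quaternionic projective, Euclidean or hyperbolic space with the same dimension and scalar curvature. Then the algebra of all invariant differential operators on $\Omega^\bullet(M_\kappa)$ acts naturally and faithfully on $\Omega^\bullet(M)$, by differential operators commuting with $\Delta$. The action preserves orders, principal symbols, $d$ and $d^*$.
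\end{thm}

The plan of the paper is as follows. Section 2 treats the algebra of symbols. In section 3 we construct the full hard Lefschetz action for the groups (\ref{list}). Theorem \ref{qk} is proved in section 4, and Theorem \ref{main} in section 5. Two curvature computations and a lemma on symmetric spaces are placed in the appendix.

\section{Superalgebras of parallel symbols}

In this section we fix notation and find generators for the algebra of invariant symbols. We then explain why $\fsu_\OO(1,1)_{sup}$ has no realization by symbols.

\subsection{$\cA_G$ and $G$-manifolds}
Let $V$ be a Euclidean space, identified with its dual, and extend $\langle\,,\rangle$ bilinearly to $V_\C$. Put $S=\ext^\bullet V_\C$. We write $\varepsilon(v)$ and $\iota(v)$ for exterior and interior multiplication, and $\rho$ for the action of $\fso(V_\C)$ on $S$. Bivectors act on $V_\C$ by $(v\wedge w)u=\langle v,u\rangle w-\langle w,u\rangle v$. The $k$-symbol $\sigma_k$ of an operator of order at most $k$ is obtained by replacing $\nabla_v$ with $\langle\xi,v\rangle$ in the terms of order $k$. Thus
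$$\sigma_1(d)=\varepsilon(\xi),\qquad\sigma_1(d^*)=-\iota(\xi),\qquad\sigma_2(\Delta)=t:=-\langle\xi,\xi\rangle .$$

\begin{defn}
For a closed subgroup $G\subset O(V)$, let $\cA_G=(\Pol(V)\otimes\End(S))^G$, graded by polynomial degree, and let $\cB=\cA_G^0$. A $G$-manifold is a Riemannian manifold with a $G$-structure preserved by the Levi-Civita connection.
\end{defn}

Elements of $\cA_G$ define parallel symbols on any $G$-manifold. If $G$ is the closure of the holonomy group, then $\cA_G=\cA(M)$.

\subsection{Generators}
We use the first fundamental theorem of invariant theory in the following form. For $G$ in (\ref{list}), every invariant multilinear form on $V$ is a linear combination of products of inner products and of the following alternating forms: the volume form for $SO(m)$; the K\"ahler form for $U(n)$; the K\"ahler form and the two complex volume forms for $SU(n)$; the three K\"ahler forms for $Sp(n)$; the invariant $3$-form and $4$-form for $G_2$; the Cayley form for $Spin(7)$. See \cite{We} for the classical groups and \cite{Sch} for the last two. For the trivial group the same statement holds with $1$-forms.

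\begin{prop}\label{gen}
If $G$ is trivial or belongs to (\ref{list}), then $\cA_G$ is generated by $\cB$, $\varepsilon(\xi)$ and $\iota(\xi)$.
\end{prop}

\begin{proof}
Filter the Clifford algebra $\End(S)$ by the number of factors $\varepsilon(v)$, $\iota(v)$. Since $G$ is compact, $\gr\cA_G$ is the algebra of invariant polynomials in an even vector variable $\xi$ and two odd vector variables $\theta,\eta$, the classes of $\varepsilon,\iota$. An alternating form $\alpha$ vanishes when $\xi$ is inserted twice. So $\gr\cA_G$ is generated by
$$\langle\xi,\xi\rangle,\quad\langle\xi,\theta\rangle,\quad\langle\xi,\eta\rangle,\quad\langle\theta,\eta\rangle,\quad\alpha(\theta^p,\eta^q),\quad\alpha(\xi,\theta^p,\eta^q),$$
where exponents denote repeated arguments. It suffices to lift these elements to the subalgebra in question. The first three lift to $\{\varepsilon(\xi),\iota(\xi)\}$, $\varepsilon(\xi)$ and $\iota(\xi)$, and the next two lift to $\cB$. The supercommutator with $\varepsilon(\xi)$ induces the derivation $\sum_i\xi_i\,\partial/\partial\eta_i$. This sends $\alpha(\theta^p,\eta^{q+1})$ to $\pm(q+1)\alpha(\xi,\theta^p,\eta^q)$, which gives the last lift.
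\end{proof}

\begin{remark}\label{Bgen}
For $U(n)$ and $Sp(n)$, the same proof shows that $\cB$ is generated by the degree operator, the Lefschetz operators, their adjoints, and the complex structures acting through $\rho$. For $SO(m)$, the irreducible decomposition of $S$ shows that $\cB$ is generated by the degree operator and the Hodge star.
\end{remark}

\subsection{$\fsu_\OO(1,1)_{sup}$}
Recall from \cite{LL} that $\fsu_\OO(1,1)\cong\fso(8,1)$ acts on $\OO^{1,1}=\R^{16}$ by the spin representation and preserves a nondegenerate form $\check q$. The summand $\R$ is central, and $[u,v]=-2\check q(u,v)$ for $u,v\in\OO^{1,1}$.

\begin{prop}\label{nogo}
Let $V=\R^8$. No Lie superalgebra homomorphism from $\fsu_\OO(1,1)_{sup}$ to $\Pol(V)\otimes\End(S)$ sends the three summands to symbols of degrees $0$, $1$, $2$ respectively and sends $1\in\R$ to a nonzero multiple of $t$.
\end{prop}

\begin{proof}
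Suppose there is one, and complexify it. Its part of degree zero makes $S$ an $\fso(9,\C)$-module. Its odd part gives equivariant maps $\gamma_\xi:\C^{16}\to\End(S)$, linear in $\xi\in V_\C$. By polarization,
$$\{\gamma_\xi(u),\gamma_\zeta(u)\}=c\,\check q(u,u)\langle\xi,\zeta\rangle,\qquad c\neq0 .$$
Hence $\xi\mapsto\gamma_\xi$ is injective, and $\Hom_{\fso(9)}(\C^{16}\otimes S,S)$ has dimension at least $8$.

For a unit vector $\xi$, the map $\gamma_\xi$ identifies the Clifford algebra of $\C^{16}$ with $\End(S)$, since both are simple of dimension $2^{16}$. The action of $\fso(9)$ then differs from the spin action by a character, so the two coincide. Denoting representations by their dimensions, we get $S=44\oplus84\oplus128$ (see \cite{GKRS}). The center of $Spin(9)$ is nontrivial on $16$ and $128$, and trivial on $44$ and $84$. Moreover
$$16\otimes44=128\oplus576,\qquad16\otimes84=16\oplus128\oplus432\oplus768 .$$
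As these representations are self-dual, $\Hom_{\fso(9)}(16\otimes S,S)$ has dimension $4$. This is a contradiction.
\end{proof}

\section{Superalgebra action on forms}

In this section $G$ belongs to (\ref{list}) and $M$ is a $G$-manifold. Let $\cD^k$ be the span of all compositions of $d$, $d^*$ and elements of $\cB$ which have exactly $k$ factors $d$ or $d^*$. Each $\cD^k$ is finite dimensional and closed under formal adjoints. By Proposition \ref{gen}, $\sigma_k:\cD^k\to\cA_G^k$ is onto. Our aim is to prove that it is injective. We do not compute curvature terms. We show that $\dim\cD^k$ is bounded, and that this already forces them to vanish.

\subsection{Zeroth and first order operators}
In an orthonormal frame $\{v_i\}$, the Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
\Delta=\nabla^*\nabla+\tfrac12\sum_{i,j}\rho(v_i\wedge v_j)\rho(R_{v_i,v_j}).
\end{equation}
Since $R$ takes values in $\Sym^2\fg$, the algebra $\cB$ commutes with $\Delta$. This is Chern's theorem, and it implies that every $\cD^k$ commutes with $\Delta$.

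An element of $\cD^1$ with symbol $a$ equals $\sum_ia(v_i)\nabla_{v_i}$, so $\cD^1\cong\cA_G^1$. By a \emph{type} we mean an irreducible representation of $G$ occurring in $S$. For each type $\lambda$ choose a copy $S_\lambda\subset S$, with orthogonal projection $p_\lambda\in\cB$. Put $\cD^k(\lambda,\mu)=p_\mu\cD^kp_\lambda$. Then
$$\cD^1(\lambda,\mu)\cong\Hom_G(V_\C\otimes S_\lambda,S_\mu).$$
A \emph{path} of length $k$ is a subspace of $\cD^k$ of the form
$$[\lambda_0,\lambda_1,\dots,\lambda_k]=\cD^1(\lambda_{k-1},\lambda_k)\cdots\cD^1(\lambda_0,\lambda_1).$$
Since $\sum_\lambda\cB p_\lambda\cB=\cB$, the space $\cD^k(\lambda,\mu)$ is the sum of the paths of length $k$ from $\lambda$ to $\mu$, and the paths generate $\cD^k$ as a $\cB$-bimodule.

\subsection{Second order operators}
For $G_2$ and $Spin(7)$, explicit second order identities are listed in \cite{Br,DS}. We need only the following qualitative statement.

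\begin{lemma}\label{two}
If $G$ is $SU(n)$, $G_2$ or $Spin(7)$, then $\sigma_2:\cD^2\to\cA_G^2$ is bijective.
\end{lemma}

\begin{proof}
For these groups, the space $\mathcal R$ of algebraic curvature tensors with values in $\fg$ is an irreducible real representation and consists of Ricci-flat tensors \cite{Al,Sa}. An element $A\in\cD^2$ is the contraction of $\nabla^2$ with an invariant tensor. If $\sigma_2(A)=0$, then $A=\phi(R)$ for an equivariant linear map $\phi:\mathcal R\to\End(S)$. The first order part of $[\Delta,A]=0$ gives $\phi(\nabla_vR)=0$ for all $v$. Either $\phi=0$, or $\phi$ is injective and $\nabla R=0$. In the second case $M$ is locally symmetric and Ricci-flat, hence flat. In both cases $A=0$.
\end{proof}

\subsection{Higher order operators}

\begin{prop}\label{bounded}
We have $\cD^k=\Delta\cD^{k-2}$ for all large $k$. In particular $\dim\cD^k$ is bounded.
\end{prop}

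\begin{proof}
Since $\cD^{k+1}=\cD^k\cD^1$, it is enough to find one $k$ with $\cD^k\subset\Delta\cD^{k-2}$.

\bigskip
\noindent Case $G=SO(m)$, $U(n)$ or $Sp(n)$:

Let $\mathcal Q\subset\cD^1$ be the complexified odd part of the $\fsu_\K(1,1)_{sup}$ action of \cite{LL}. It is spanned by $d$, $d^*$ and their conjugates by the complex structures. The K\"ahler and hyperk\"ahler identities give $\{\mathcal Q,\mathcal Q\}\subset\C\Delta$. Together with Remark \ref{Bgen}, they also give $\cB\mathcal Q\subset\mathcal Q\cB$. Hence $\cD^k=\mathcal Q^k\cB$, and $\mathcal Q^k\subset\Delta\mathcal Q^{k-2}$ for $k>\dim\mathcal Q$.

\bigskip
\noindent Case $G=SU(n)$, $n\geq2$:

Write $V_\C=U\oplus U^*$ and $\xi=(z,\bar z)$. Then $\cA_G$ is bigraded, and $\cD^1=\cD'\oplus\cD''$ corresponds to $\cA_G^{1,0}\oplus\cA_G^{0,1}$. The curvature has type $(1,1)$, so $\nabla^k$ is symmetric on vectors of type $(1,0)$, and also on vectors of type $(0,1)$. Elements of $(\cD')^k$ and of $(\cD'')^k$ are therefore determined by their symbols. For large $k$ these symbols vanish, because $\Sym^kU$ is irreducible of dimension greater than $\dim\End(S)$. Thus $(\cD')^k=(\cD'')^k=0$ for large $k$.

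The types are exactly the highest weights $\lambda=(\lambda_1\geq\cdots\geq\lambda_n)$, taken modulo $(1,\dots,1)$, with $\lambda_1-\lambda_n\leq2$. A symbol of bidegree $(1,1)$ from $S_\lambda$ to $S_\mu$ has the form
$$s\longmapsto\langle\bar z,\varphi(z\otimes s)\rangle,\qquad\varphi\in\Hom_G(U\otimes S_\lambda,U\otimes S_\mu).$$
By Pieri's rule $U\otimes S_\lambda$ is multiplicity free, with highest weights among the $\lambda+\epsilon_i$. All its summands, except possibly $\lambda+\epsilon_1$, are types. So a common summand of $U\otimes S_\lambda$ and $U\otimes S_\mu$ which is not a type can occur only when $\lambda=\mu$. In that case we can make $\varphi$ vanish on it by subtracting a multiple of the identity, which changes the symbol by a multiple of $t$. What remains of $\varphi$ factors through a sum of types. Hence $\cA_G^{1,1}=\cA_G^{0,1}\cA_G^{1,0}+t\cB$, and Lemma \ref{two} gives
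$$\cD'\cD''\subset\cD''\cD'+\Delta\cB .$$
Therefore $\cD^k\subset\sum_{a+b=k}(\cD'')^a(\cD')^b+\Delta\cD^{k-2}$, and the sum over $a,b$ is zero for large $k$.

\bigskip
\noindent Case $G=Spin(7)$:

The types are $1,7,21,27,35$ in even degrees and $8,48$ in odd degrees. Since $-1\in G$, nonzero paths alternate between these two sets. The group $G$ is transitive on the unit sphere, with stabilizer $G_2$. By Lemma \ref{two}, evaluating symbols at a unit vector embeds $\cD^k(\lambda,\mu)$ into $\Hom_{G_2}(S_\lambda,S_\mu)$ for $k\leq2$. Under $G_2$, the types $1,7,27$ remain irreducible, while
$$8=1\oplus7,\qquad48=7\oplus14\oplus27 .$$
In particular $\cD^2(\lambda,\mu)\subset\Delta\cB$ for $\lambda,\mu\in\{1,7,27\}$.

We have $8\otimes7=8\oplus48$ and $8\otimes27=48\oplus168$. So $\cD^1(1,8)$, $\cD^1(7,8)$, $\cD^1(7,48)$ and $\cD^1(27,48)$ are nonzero. Their symbols at the unit vector are multiples of the inclusions of the $G_2$-summands, and the symbols of their adjoints are multiples of the projections. By Schur's lemma,
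\begin{align*}
\cD^2(8,8)&=[8,1,8]+[8,7,8],&\cD^2(8,48)&=[8,7,48],\\
\cD^2(48,48)&=[48,7,48]+[48,27,48]+\C\Delta p_{48},&\cD^2(48,8)&=[48,7,8].
\end{align*}
Consider a path $[\lambda_0,\dots,\lambda_4]$ with $\lambda_0\in\{8,48\}$. Modulo $\Delta\cD^2$, it is contained in a sum of paths with $\lambda_1,\lambda_3\in\{1,7,27\}$, and these lie in $\Delta\cD^2$. Hence $\cD^5\subset\Delta\cD^3$.

\bigskip
\noindent Case $G=G_2$:

The types are $1,7,14,27$. We have $\Sym^2V_\C=1\oplus27$ and
\begin{align*}
7\otimes7&=1\oplus7\oplus14\oplus27,&7\otimes27&=7\oplus14\oplus27\oplus64\oplus77,\\
7\otimes14&=7\oplus27\oplus64,&14\otimes27&=7\oplus14\oplus27\oplus64\oplus77\oplus189 .
\end{align*}
Thus $\cD^1(\lambda,\mu)$ is one dimensional for the unordered pairs
$$(1,7),\ (7,7),\ (7,14),\ (7,27),\ (14,27),\ (27,27),$$
and is zero otherwise. By Lemma \ref{two}, $\dim\cD^2(\lambda,\mu)-\delta_{\lambda\mu}$ is the multiplicity of $27$ in $\lambda\otimes\mu$. This gives
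\begin{equation}\label{g2}
\cD^2(1,\mu)\subset\Delta\cB\ \text{ for }\mu\neq27,\qquad\cD^2(7,7)=[7,1,7]+\C\Delta p_7 .
\end{equation}
The first order symbols from $7$ to $7$, $14$, $27$ send $v$ to $\xi\times v$, to the $\fg_2$-part of $\xi\wedge v$, and to the trace-free symmetric part of $\xi\otimes v$. For real $\xi\neq0$ each has rank at least $6$, and so has its adjoint. It follows that $[\lambda,7,\mu]\neq0$ for $\lambda,\mu\in\{7,14,27\}$. By the dimension formula, $\cD^2(\lambda,\mu)=[\lambda,7,\mu]$ if in addition $\lambda\neq\mu$.

Now let $\lambda=14$ or $27$. The operator $\Delta p_\lambda$ lies in the sum of the paths $[\lambda,\nu,\lambda]$, each of dimension at most one. The terms with $\nu\neq27$ contribute a symbol of rank at most $7$ if $\lambda=14$, and at most $21$ if $\lambda=27$. So the term with $\nu=27$ is nonzero, and $[\lambda,27,\lambda]$ lies in the sum of $\C\Delta p_\lambda$ and the other paths.

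Working modulo $\Delta\cD^5$, we can therefore remove the interior vertices $27$ from a path $[\lambda_0,\dots,\lambda_7]$, one at a time. So assume $\lambda_1,\dots,\lambda_6\in\{1,7,14\}$. In a nonzero path, one of any two consecutive vertices among these is $7$. Hence $\lambda_{j-1}=\lambda_{j+1}=7$ for some $j\in\{2,3,4\}$. By (\ref{g2}) we may take $\lambda_j=1$, and then $[\lambda_j,\lambda_{j+1},\lambda_{j+2}]\subset\Delta\cB$. Thus $\cD^7\subset\Delta\cD^5$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{exact}
Let $G$ be trivial or one of the groups (\ref{list}), and let $M$ be a $G$-manifold. There is a unique algebra homomorphism $\Psi:\cA_G\to\Diff(\cS,\cS)$ which is the identity on $\cB$ and sends the symbols of $d,d^*$ to $d,d^*$. Its image commutes with $\Delta=\Psi(t)$, and $\sigma_k\circ\Psi$ is the identity on $\cA^k_G$.
\end{thm}

\begin{proof}
Uniqueness follows from Proposition \ref{gen}. If $G$ is trivial, then $M$ is flat and we take constant coefficient operators. Otherwise it suffices to show that $\sigma_k$ is injective on $\cD^k$ for $k\geq1$. Indeed $\cD^k\cD^l\subset\cD^{k+l}$, so the inverses of the maps $\sigma_k$ then define $\Psi$.

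Let $A\in\cD^k$ with $\sigma_k(A)=0$, and put $Y=A^*A\in\cD^{2k}$. The operators $Y^j\Delta^{k(l-j)}$, $0\leq j\leq l$, all lie in $\cD^{2kl}$. By Proposition \ref{bounded} they are linearly dependent for large $l$. As $Y$ commutes with $\Delta$, the relation factors as
$$Y^b\,\Delta^{ka}\prod_i(Y-c_i\Delta^k)=0,\qquad c_i\in\C\setminus\{0\}.$$
Since $\sigma_{2k}(Y)=0$, every factor after $Y^b$ is elliptic. An elliptic operator is not a zero divisor among differential operators, as one sees from principal symbols. Hence $Y^b=0$. But $Y$ is symmetric for the $L^2$ product on compactly supported forms, so $Y=0$. Then $\|A\varphi\|^2=0$ for all such forms $\varphi$, and $A=0$.
\end{proof}

\begin{cor}\label{eigen}
Let $G$ belong to (\ref{list}), let $K\subset G$ be the stabilizer of a unit vector, and let $\lambda>0$. On every $G$-manifold, $\End_K(S)$ acts on $\ker(\Delta-\lambda)$, extending the action of $\cB$.

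On every $\OO$-manifold, $U(\fsu_\OO(1,1)_{sup})^{\mathrm{Aut}(\OO)}$ acts on $\ker(\Delta-\lambda)$. The elements $(0,1),(1,0)\in\OO^{1,1}$ and $1\in\R$ act as $d$, $d^*$ and $-\Delta$.
\end{cor}

\begin{proof}
The action of $\cA_G$ factors through $\cA_G/(t-\lambda)$. This quotient is the algebra of equivariant polynomial maps on the sphere of radius $\sqrt\lambda$ in $\sqrt{-1}\,V$, since this sphere is Zariski dense in the quadric $t=\lambda$. By polynomial approximation and averaging, these maps exhaust the finite dimensional space of all equivariant maps on the sphere. The sphere is $G/K$, so evaluation at a point identifies the quotient with $\End_K(S)$.

For $G=Spin(7)$ take $V=\OO$ and the unit vector $1$. Then $K=G_2=\mathrm{Aut}(\OO)$. Let $\fsu_\OO(1,1)\subset\fso(V\oplus V^*)$ act on $S$ by the spin representation, let $(u_1,u_2)\in\OO^{1,1}$ act by $\sqrt{-\lambda}\,(\varepsilon(u_2)-\iota(u_1))$, and let $1\in\R$ act by $-\lambda$. This is a $G_2$-equivariant representation of $\fsu_\OO(1,1)_{sup}$, so it maps the invariants of the enveloping algebra into $\End_{G_2}(S)$. The three stated elements go to the values at $\xi=\sqrt{-\lambda}\cdot1$ of the symbols of $d$, $d^*$ and $-\Delta$.
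\end{proof}

\section{Deformed action for quaternionic-K\"ahler manifolds}

In this section $G=Sp(n)Sp(1)$ with $n\geq2$, and $M$ is a $G$-manifold with principal $G$-bundle $P$. We allow $M$ to be disconnected, provided that its scalar curvature is a single constant, which we write as $8n(n+2)\kappa$. We first make $E^{\fsu}$ trivial by passing to $P/Sp(n)$ and give the exact relations there. Then we descend to $M$.

\subsection{Exact relations}
Write $V_\C=E\otimes H$, where $E=\C^{2n}$ and $H=\C^2$ carry symplectic forms $\omega$ whose product is the metric. For any symplectic space, $\{e_a\}$ and $\{e^a\}$ denote bases with $\omega(e_a,e^b)=\delta_a^b$, and repeated indices are summed. The product $ee'$ denotes the element $x\mapsto\omega(e,x)e'+\omega(e',x)e$ of the symplectic Lie algebra. By Alekseevskii's theorem \cite{Al}, in the form given in \cite[Section 2]{SW1},
\begin{equation}\label{curv}
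\begin{split}
R_{e\otimes h,\,e'\otimes h'}&=-\kappa\,\omega(e,e')\,hh'+\omega(h,h')\,r(e,e'),\\
r(e,e')&=-\kappa\,ee'+W(e,e').
\end{split}
\end{equation}
Here $W$ takes values in $\Sym^4E$. That is, at each point it is a linear combination of maps $(e,e')\mapsto\omega(x,e)\omega(x,e')\,xx$ with $x\in E$.

Let $F=H^+\oplus H^-$ be the sum of two Lagrangian copies of $H$, with $\omega(h^+,k^-)=\omega(h,k)$. Put $\psi(e,h^+)=\varepsilon(e\otimes h)$ and $\psi(e,h^-)=\iota(e\otimes h)$, so that
$$\{\psi(e,f),\psi(e',f')\}=\omega(e,e')\,\omega(f,f').$$
Let $X(v)$ be the standard horizontal vector fields on $P$, and let $Z(h,h')$ be the fundamental vector field of $hh'\in\fsp(H)$. Define
$$T(f,f')=\tfrac12[\psi(e^a,f),\psi(e_a,f')],\qquad Q(f,h)=\psi(e^a,f)\,X(e_a\otimes h).$$
The operators $T,Z,Q$ act on $\cE=C^\infty(P,S)^{Sp(n)}$. Here $T$ and $Z$ are commuting representations of $\fsp(F)$ and $\fsp(H)$, and
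\begin{equation}\label{linear}
\begin{split}
[T(f,f'),Q(f'',h)]&=Q((ff')f'',h),\\
[Z(h,h'),Q(f,h'')]&=Q(f,(hh')h'').
\end{split}
\end{equation}
The space of forms is $\Omega^\bullet(M)=\cE^{Sp(1)}$. On this subspace
$$d=Q((h^\alpha)^+,h_\alpha),\qquad d^*=-Q((h^\alpha)^-,h_\alpha),\qquad Z(h,h')=-\rho(hh').$$
Note that $\rho(hh')\in T(\fsp(F))$. Finally, write $x\bullet y=\frac12(xy+yx)$ and put
\begin{gather*}
T^2(f,f')=T(f,f^A)\bullet T(f_A,f'),\\
C_T=-\tfrac12T(f^A,f^B)T(f_A,f_B),\qquad C_Z=-\tfrac12Z(h^\alpha,h^\beta)Z(h_\alpha,h_\beta).
\end{gather*}

\begin{prop}\label{rel}
The Hodge Laplacian extends to an operator $\Delta$ on $\cE$ which commutes with $T,Z,Q$ and satisfies
\begin{equation}\label{quad}
\begin{split}
\{Q(f,h),Q(f',h')\}={}&-\tfrac12\,\omega(f,f')\,\omega(h,h')\,(\Delta+\kappa C_T-\kappa C_Z)\\
&+\kappa\,\omega(h,h')\,T^2(f,f')-\kappa\,T(f,f')Z(h,h').
\end{split}
\end{equation}
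\end{prop}

The proof is given in the appendix. Neither $n$ nor $W$ appears in (\ref{quad}).

\begin{remark}
The spaces $\fsp(F)$ and $F\otimes H$ are the complexifications of $\fsu_\HH(1,1)$ and $\HH^{1,1}$. The operators of \cite{LL} are combinations of $T$, $Q$ and $\Delta$ whose coefficients are equivariant functions on $P$. Taking symbols in (\ref{linear}) and (\ref{quad}) recovers their theorem for $\K=\HH$. A related algebra, with four odd generators acting on sections of $\ext^\bullet E$, was found by Cherney, Latini and Waldron \cite{CLW}. Second order formulas on individual irreducible bundles are given in \cite{Ho}.
\end{remark}

\subsection{Descent to differential forms}
Let $\cN_k$ be the span of the maps $\Omega^\bullet(M)\to\cE$ obtained by restricting words in $T,Z,Q$ with at most $k$ letters $Q$. Put $\cN(M)=\bigcup_k\cN_k$. By (\ref{quad}), this is a $\C[\Delta]$-module. The symbol map $\sigma_k:\cN_k\to\cA^k_{Sp(n)}$ is $Sp(1)$-equivariant. It is onto by Proposition \ref{gen}, since the generators in Remark \ref{Bgen} lie in $T(\fsp(F))+\C$.

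\begin{lemma}\label{rank}
The $\C[\Delta]$-module $\cN(M)$ is finitely generated and torsion free. Its rank is the rank of $\cA_{Sp(n)}$ over $\C[t]$, and so does not depend on $M$.
\end{lemma}

\begin{proof}
If $p(\Delta)A=0$ with $p\neq0$ and $A\in\cN(M)$, then $A\,p(\Delta)=0$. Along any local section of $P$, the map $A$ is a differential operator on forms. Since $p(\Delta)$ is elliptic, $A=0$.

Let $\mathfrak s=\fsp(F)\oplus(F\otimes H)\oplus\C t$ be the Lie superalgebra defined by the relations for $T,Q,\Delta$ at $\kappa=0$. Let $J\subset U(\fsp(F))$ be the annihilator of $S$, and let $\cU$ be the quotient of $U(\mathfrak s)$ by the two-sided ideal generated by $J$. As $J$ has finite codimension, $\cU$ is a finitely generated graded $\C[t]$-module.

By Proposition \ref{rel}, $\gr\cN(M)$ is a $\cU$-module. It is cyclic, because in any word the letters $Z$ can be moved to the right and then replaced by letters $T$. We obtain surjections
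$$\cU\longrightarrow\gr\cN(M)\longrightarrow\cA_{Sp(n)} .$$
In particular $\cN(M)$ is finitely generated. It has the same rank as $\gr\cN(M)$, both ranks being $\lim_k2\dim\cN_k/k$. The rank of a finitely generated graded $\C[t]$-module is the dimension of its quotient by $t+1$. It is therefore enough to prove that $\cU/(t+1)$ acts faithfully on $S$ when symbols are evaluated at a unit vector $\xi$.

Write $S=S_1\otimes S'$ according to $V=\HH\xi\oplus(\HH\xi)^\perp$. Correspondingly $T=T_1+T'$. The odd part of $\mathfrak s$ generates a Clifford algebra in $U(\mathfrak s)/(t+1)$, which evaluation at $\xi$ identifies with $\End(S_1)$. For $x\in\fsp(F)$, the element $x-T_1(x)$ commutes with this Clifford algebra. Hence
$$U(\mathfrak s)/(t+1)\cong\End(S_1)\otimes U(\fsp(F)),$$
and the second factor acts on $S'$ by $T'$. By Weyl's complete reducibility theorem, the finite dimensional quotient $\cU/(t+1)$ is semisimple. Its simple modules are those modules $S_1\otimes L_\lambda$ which are killed by $J$. Here $L_\lambda$ is the irreducible $\fsp(F)$-module of highest weight $\lambda=(\lambda_1\geq\lambda_2\geq0)$.

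As an $\fsp(F)$-module,
$$S_1\cong\ext^\bullet F=3L_{(0,0)}\oplus2L_{(1,0)}\oplus L_{(1,1)} .$$
Comparing weights and taking Cartan products, we see that $L_\lambda$ occurs in $S_1^{\otimes j}$ exactly when $\lambda_1\leq j$. Suppose $J$ kills $S_1\otimes L_\lambda$. Then $L_{\lambda+(1,1)}$ occurs in $S\cong S_1^{\otimes n}$. So $\lambda_1\leq n-1$, and $L_\lambda$ occurs in $S'\cong S_1^{\otimes(n-1)}$. Thus every simple module of $\cU/(t+1)$ occurs in $S$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qk}]
Let $\cD(M)=\cN(M)^{Sp(1)}$. It consists of the elements of $\cN(M)$ with values in $\Omega^\bullet(M)$. Hence it is an algebra of differential operators. It commutes with $\Delta$ and contains $\cB$, $d$ and $d^*$.

Apply Lemma \ref{rank} to $M$, to $M_\kappa$ and to their disjoint union. The restriction maps
$$\cN(M)\longleftarrow\cN(M\sqcup M_\kappa)\longrightarrow\cN(M_\kappa)$$
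are surjections between torsion free modules of equal finite rank, so they are bijective. Taking $Sp(1)$-invariants gives an isomorphism of algebras $\cD(M_\kappa)\cong\cD(M)$, which preserves $\cB$, $d$ and $d^*$.

Choose a homogeneous basis $\{a_j\}$ of $\cA_G=\cA_{Sp(n)}^{Sp(1)}$. By averaging over $Sp(1)$, there are $A_j\in\cD(M\sqcup M_\kappa)$ with principal symbols $a_j$. The automorphism group of the $G$-structure of $M_\kappa$ is transitive on $P$. All elements of $\cD(M_\kappa)$ are invariant under this group, and every invariant operator has its principal symbol in $\cA_G$. By induction on the order, the $A_j$ restrict to a basis of the algebra of all invariant operators on $M_\kappa$. This algebra therefore equals $\cD(M_\kappa)$. In the basis $\{A_j\}$, the isomorphism visibly preserves orders and principal symbols.
\end{proof}

The deformation cannot be removed when $\kappa\neq0$. We will deduce this from the following Weitzenb\"ock formula, whose proof is included in the appendix.

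\begin{lemma}\label{obst}
Let $\pi\in\cB$ be the orthogonal projection onto the span of the three local K\"ahler forms. Then $2n\,\pi dd^*\pi=\big(\Delta+8(n-1)\kappa\big)\pi$.
\end{lemma}

\section{Manifolds with arbitrary holonomy}

In this section we prove Theorem \ref{main}. By the local de Rham theorem \cite[Chapter IV]{KN}, every point has a neighborhood $M_0\times M_1\times\cdots\times M_r$, where $M_0$ is flat and $M_i$ is a $G_i$-manifold. By the classification of Berger and Simons (\cite{Si}, \cite[Chapter 10]{Be}), which does not require completeness, each factor with $i\geq1$ is of one of three kinds:
\begin{enumerate}
\item[(I)] $G_i$ belongs to (\ref{list});
\item[(II)] $G_i=Sp(n)Sp(1)$ with $n\geq2$, and its constant $\kappa_i$ is nonzero;
\item[(III)] $M_i$ is an open subset of an irreducible non-flat symmetric space with holonomy group $G_i$, and either $G_i$ is not transitive on the unit sphere or $G_i=Spin(9)\subset SO(16)$.
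\end{enumerate}

\subsection{Existence of lifts}
On the flat factor and on factors of kind (I), let $\Psi_i$ be the homomorphism of Theorem \ref{exact}.

On a symmetric space, send a parallel symbol $a$ of degree $k$ to the contraction of $a$ with $\nabla^k$. Since $R$ is parallel, the image is the algebra of all operators with parallel coefficients. Such operators commute with the transvection group, and hence with its Casimir operator, which is $\Delta$ (see \cite[Section 2]{SW3}). This defines $\Psi_i$ on factors of kind (III). On a factor of kind (II), apply this construction to $M_{\kappa_i}$ and compose with the action of Theorem \ref{qk}.

Each $\Psi_i$ preserves parity and lifts $\cA_{G_i}$ onto an algebra commuting with the Laplacian $\Delta_i$ of $M_i$. The symbols invariant under the restricted holonomy group form the super tensor product of the $\cA_{G_i}$, where $G_0$ is trivial. The super tensor product of the $\Psi_i$ is thus a lift on the product neighborhood. Its image is an algebra commuting with $\Delta=\sum_i\Delta_i$. It is a homomorphism if there are no factors of kind (II) or (III).

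The $\Psi_i$ are natural under isometries preserving the holonomy structures, and the super tensor product is independent of the order of the factors. So for $a\in\cA(M)$ the local operators agree on overlaps and define $\Psi(a)$. Locally $\Psi(a)\Psi(b)=\Psi(c)$ for a unique invariant symbol $c$. By uniqueness these symbols $c$ also agree on overlaps, and they give an element of $\cA(M)$. This proves (1) and the ``if'' part of (2).

\subsection{Obstructions}
Suppose now that a lift $\Psi$ is a homomorphism. It is the identity on $\cA^0(M)$. Hence $\Psi(\sigma_k(A))=A$ whenever $A$ is a sum of words in parallel endomorphisms, $d$ and $d^*$, each having exactly $k$ letters $d$ or $d^*$.

\bigskip
\noindent Case of a factor of kind (II):

Fix $n$, and consider all $i$ with $G_i=Sp(n)Sp(1)$. Let $\pi$ be the projection onto the span of the K\"ahler forms of all these $V_i$, and let $\pi'$ be the projection onto the sum of the corresponding spaces $\ext^3V_i$. Both are invariant under the full holonomy group. Put
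$$A=\pi\big((2n-1)dd^*-d^*\pi'd\big)\pi .$$
On the span of the K\"ahler forms of $V_i$, the operator $A$ acts as $2n\,\pi d_id_i^*-\Delta_i$, where $d_i$ is the exterior derivative along $M_i$. By Lemma \ref{obst} this is the nonzero constant $8(n-1)\kappa_i$. So $\sigma_2(A)=0$ but $A\neq0$, a contradiction.

\bigskip
\noindent Case of a factor of kind (III):

Let $V'$ and $\fg'\subset\ext^2V'$ be the sums of the $V_i$ and of the $\fg_i$ over all factors of kind (III). We use the following fact, proved in the appendix.

\begin{lemma}\label{ranktwo}
Let $\xi,v\in V'_\C$ satisfy $\langle\xi,\xi\rangle\neq0$, $\langle\xi,v\rangle=0$ and $\xi\wedge v\in\fg'_\C$. Then $v=0$.
\end{lemma}

Let $N'$ be the degree operator along $V'$. Let $\pi_1$ be the projection onto $\ext^1V'$, and $\pi_2$ the projection onto the orthogonal complement of $\fg'$ in $\ext^2V'$. These belong to $\cA^0(M)$. Put
$$d'=[N',d],\qquad\delta'=[d^*,N'],\qquad\Delta'=\{d',\delta'\},\qquad D=(\delta'+\pi_2d')\pi_1 .$$
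The symbols $\sigma_1(D)$ and $t'=\sigma_2(\Delta')$ depend only on the component of $\xi$ in $V'_\C$. By Lemma \ref{ranktwo}, $\sigma_1(D)$ is injective on $\ext^1V'_\C$ wherever $t'\neq0$. By the Nullstellensatz, some power $(t')^l$ lies in the ideal generated by the maximal minors of this matrix. Cramer's rule then gives a polynomial symbol $p$ with $p\,\sigma_1(D)=(t')^l\pi_1$. After averaging over the closure of the holonomy group, we may assume $p\in\cA(M)$. Applying $\Psi$, we get
$$\Psi(p)\,D=(\Delta')^l\pi_1 .$$
This is an identity of differential operators, so we may test it on locally defined forms. Let $\alpha\neq0$ be dual to an infinitesimal transvection of a factor $M_i$ of kind (III), pulled back to the product neighborhood. Then $\alpha$ is coclosed and $d\alpha$ takes values in $\fg_i$, so $D\alpha=0$. On the other hand $\Delta'\alpha=2\,\mathrm{Ric}(\alpha)$, as for any Killing form. This is a nonzero constant multiple of $\alpha$, a contradiction.

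This completes the proof of Theorem \ref{main}. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{rel}}
We use $x=\omega(e_a,x)e^a=\omega(x,e^a)e_a$ and $e_a\otimes e^a=-e^a\otimes e_a$. By (\ref{curv}) and the structure equation of $P$, on $\cE$ we have
$$[X(e\otimes h),X(e'\otimes h')]=\kappa\,\omega(e,e')Z(h,h')+\omega(h,h')\rho(r(e,e')).$$
Expand $\{Q(f,h),Q(f',h')\}$ by the rule
$$\{\psi X,\psi'X'\}=\tfrac12\{\psi,\psi'\}\{X,X'\}+\tfrac12[\psi,\psi'][X,X'].$$
The sum $\{X(e_a\otimes h),X(e^a\otimes h')\}$ is skew in $h,h'$. By contraction it equals $-\omega(h,h')\Box$, where $\Box=-\sum_iX(v_i)^2$. Hence
\begin{equation}\label{step}
\begin{split}
\{Q(f,h),Q(f',h')\}={}&-\tfrac12\omega(f,f')\omega(h,h')\Box-\kappa\,T(f,f')Z(h,h')\\
&+\omega(h,h')B(f,f'),
\end{split}
\end{equation}
where
$$B(f,f')=\tfrac12[\psi(e^a,f),\psi(e^b,f')]\,\rho(r(e_a,e_b))$$
is skew in $f,f'$. Note that $\rho(ee')=\frac12[\psi(e,f^A),\psi(e',f_A)]$. Following (\ref{curv}), write $B=-\kappa B_0+B_W$.

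If $W(e,e')=\omega(x,e)\omega(x,e')xx$, then
$$B_W(f,f')=\psi(x,f)\psi(x,f')\psi(x,f^A)\psi(x,f_A).$$
The operators $\psi(x,\cdot)$ anticommute with each other and $\dim F=4$. So this is $\omega(f,f')$ times an operator independent of $f,f'$. By linearity the same holds for every $W$.

In the Clifford filtration, the part of degree four of $B_0(f,f')$ is the exterior product
$$\psi(e^a,f)\psi(e^b,f')\psi(e_a,f^A)\psi(e_b,f_A).$$
Exchanging the two middle factors shows that this is also the part of degree four of $-T^2(f,f')$. Thus $B_0+T^2$ is an $\fsp(F)$-equivariant map from $\ext^2F$ to the even $Sp(n)$-invariant elements of degree at most two. These form the representation $\C\oplus\Sym^2F$. Therefore $B_0+T^2$ is a scalar multiple of $\omega$.

We conclude that $B(f,f')=\kappa T^2(f,f')+\omega(f,f')Y$ for some operator $Y$. Put $q=\frac12\rho(e^ae^b)\rho(r(e_a,e_b))$. Then
$$B(f_A,f^A)=-2q,\qquad T^2(f_A,f^A)=2C_T,\qquad\omega(f_A,f^A)=4,$$
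so $Y=-\frac12(q+\kappa C_T)$. Now (\ref{step}) becomes (\ref{quad}) with
$$\Delta:=\Box+q+\kappa C_Z .$$
We have $(e\otimes h_\alpha)\wedge(e'\otimes h^\alpha)=ee'$ and $(e_a\otimes h)\wedge(e^a\otimes h')=hh'$. Inserting (\ref{curv}) into (\ref{weitz}) therefore shows that $\Delta$ restricts to the Hodge Laplacian on $\Omega^\bullet(M)$.

The full contraction of (\ref{quad}) writes $\Delta$ as an invariant quadratic expression in $T,Z,Q$. So $\Delta$ commutes with $T$ and $Z$. To treat $Q$, take $Q=Q(f,h)$ and $Q'=Q(f',h')$ with $\omega(f,f')=\omega(h,h')=1$. Put $\Theta=-\frac12(\Delta+\kappa C_T-\kappa C_Z)$. By (\ref{quad}),
$$Q^2=-\tfrac\kappa2T(f,f)Z(h,h),\qquad\{Q,Q'\}=\Theta+\kappa T^2(f,f')-\kappa T(f,f')Z(h,h').$$
From (\ref{linear}) we compute
\begin{align*}
[Q',Q^2]&=\kappa\,Z(h,h)\bullet Q(f,h')+\kappa\,T(f,f)\bullet Q(f',h),\\
[T(f,f')Z(h,h'),Q]&=-T(f,f')\bullet Q-Z(h,h')\bullet Q,\\
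[T^2(f,f'),Q]&=-T(f,f')\bullet Q+T(f,f)\bullet Q(f',h)-T(f,f^A)\bullet Q(f_A,h).
\end{align*}
Substituting these into the identity $[\{Q,Q'\},Q]=[Q',Q^2]$ gives
$$[\Theta,Q]=\kappa\,T(f,f^A)\bullet Q(f_A,h)-\kappa\,Z(h,h^\alpha)\bullet Q(f,h_\alpha).$$
Again by (\ref{linear}), $[C_T,Q]=-2T(f,f^A)\bullet Q(f_A,h)$, and similarly for $C_Z$. So $[\Theta,Q]=-\frac\kappa2[C_T-C_Z,Q]$, which says that $[\Delta,Q]=0$. \qed

\subsection{Proof of Lemma \ref{obst}}
Let $I_1,I_2,I_3=I_1I_2$ be local complex structures. Put $\omega_a=\langle I_a\cdot,\cdot\rangle$, so that $|\omega_a|^2=2n$. In this notation, the $\fsp(1)$-part of (\ref{curv}) is $-\kappa\sum_c\omega_c(v,w)I_c$. For $\alpha=\sum_a\alpha_a\omega_a$ we have
$$dd^*\alpha=-\sum_{a,i,j}(\nabla^2_{v_j,v_i}\alpha)_a\;v_j\wedge I_av_i .$$
Taking the inner product with $\omega_b$ gives
$$2n(\pi dd^*\alpha)_b=(\nabla^*\nabla\alpha)_b+\tfrac12\sum_{a,c,i,j}\epsilon_{abc}\,\omega_c(v_j,v_i)\,(\rho(R_{v_j,v_i})\alpha)_a .$$
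On the span of the $\omega_a$, the operator $\frac12\sum_{i,j}\omega_c(v_j,v_i)\rho(R_{v_j,v_i})$ equals $-2n\kappa\,\rho(I_c)$, and $\rho(I_c)\omega_d=2\sum_a\epsilon_{cda}\omega_a$. Since $\sum_{a,c}\epsilon_{abc}\epsilon_{cda}=-2\delta_{bd}$, we obtain
$$2n\,\pi dd^*\alpha=\nabla^*\nabla\alpha+8n\kappa\,\alpha .$$
On the same bundle $q=0$ and $C_Z=8$. So $\Delta\alpha=\nabla^*\nabla\alpha+8\kappa\alpha$, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{ranktwo}}
Suppose $v\neq0$. If $\langle v,v\rangle\neq0$, then $\xi\wedge v$ is a semisimple endomorphism of rank two. Otherwise it is nilpotent, and its only nontrivial Jordan block has size three. The Jacobson--Morozov theorem then gives a semisimple element of $\fg'_\C$ with eigenvalues $2,-2,0,\dots,0$.

In either case, conjugate this semisimple element into the complexified Lie algebra of a maximal torus, and scale it so that its nonzero eigenvalues are $\pm\sqrt{-1}$. It is then real. Having rank two, it lies in a single summand $\fg_i$. Thus $A=v_1\wedge v_2\in\fg_i$ for some orthonormal $v_1,v_2\in V_i$.

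Let $\Pi$ be the plane spanned by $v_1,v_2$, and let $\Pi^\perp$ be its complement in $V_i$. The eigenspaces of $(\mathrm{ad}\,A)^2$ give
$$\fg_i=\R A\oplus\mathfrak m\oplus\mathfrak k,\qquad\mathfrak m\subset\Pi\wedge\Pi^\perp,\quad\mathfrak k\subset\fso(\Pi^\perp).$$
For $B\in\mathfrak m$ we have $[B,A]v_1=Bv_2$ and $[B,A]v_2=-Bv_1$. Hence $\mathfrak mv_1=\mathfrak mv_2$. Since $[\mathfrak k,\mathfrak m]\subset\mathfrak m$, the subspace $\Pi\oplus\mathfrak mv_1$ is invariant under $\fg_i$, so it equals $V_i$. It follows that $\fg_iv_1=v_1^\perp$, and $G_i$ is transitive on the unit sphere.

As the factor is of kind (III), this forces $G_i=Spin(9)$. The weights of its spin representation are $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$. On a nonzero element of the Cartan subalgebra, at least eight of them are nonzero. This contradicts the fact that $A$ has rank two. \qed

\end{document}
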